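\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{Seven Hopf-like bifurcations in piecewise-smooth systems\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary solution of a planar piecewise-smooth system can emit a limit cycle through any of twenty Hopf-like bifurcations catalogued by Simpson. Higher dimensions are harder because centre manifolds are generally unavailable. In seven of the twenty bifurcations the period of the cycle tends to zero. This paper extends all seven to systems with any number of variables. They comprise slipping and fixed two-folds, hysteresis and delay at pseudo-equilibria and at two-folds, and intersecting switching manifolds. In each case we determine when the cycle exists and give the leading terms of its amplitude, its period and all of its Floquet multipliers. We also prove uniqueness in a neighbourhood that does not shrink with the parameter, so that orbits winding many times before they close are excluded. For hysteresis and delay at a two-fold this last step uses one extra inequality, which is automatic in the plane. A three-dimensional hysteretic example shows that it cannot simply be omitted.
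\end{abstract}

\section{Introduction}

Relay controllers, power converters and networks of threshold units often settle into small, fast oscillations about a switching threshold. Models of such devices rarely have only two variables. It is therefore useful to know which of the planar mechanisms for creating these oscillations persist in higher dimensions, and how the extra variables affect the outcome.

Simpson \cite{Si22} analysed twenty Hopf-like bifurcations (HLBs) of planar piecewise-smooth systems. For each he gave conditions for a unique local limit cycle, its stability, and scaling laws
\[
\text{amplitude}\sim k_1|\mu|^a,\qquad \text{period}\sim k_2|\mu|^b ,
\]
where $\mu$ is the bifurcation parameter. He left higher dimensions open and anticipated weaker statements there. For boundary equilibrium bifurcations this is unavoidable, since they can create chaos in three dimensions \cite{Gl18}. Here we treat, in $\R^n$ for every $n\ge2$, all of the HLBs with $b>0$. In the numbering of \cite{Si22} these are HLBs 7, 10 and 15--19. Table \ref{tb} summarises the results.

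\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|c|c|p{5.1cm}|}
\hline
HLB & mechanism & $a=b$ & stability from & the cycle is unique among\\
\hline
7 & slipping folds & $1/2$ & $M$ & complete crossing orbits; all periodic orbits if the folds are aligned\\
10 & fixed folds & $1/2$ & $\alpha$ and $B$ & periodic orbits\\
15, 16 & hysteresis, delay (pseudo-eq.) & $1$ & $M$ & complete orbits\\
17 & hysteresis (two-fold) & $1/3$ & $M+\frac{\alpha}{2}e_1e_1^{\sf T}$ & cycles with two switches; complete orbits if $\hat\alpha<0$\\
18 & delay (two-fold) & $1/2$ & $M$ & as for HLB 17\\
19 & intersecting manifolds & $1$ & $M$ & complete orbits that avoid the intersection\\
\hline
\end{tabular}
\caption{The seven bifurcations in $\R^n$. Here $M$ is an explicit matrix of size $n-1$, $B$ is a block of $M$, and $\alpha$, $\hat\alpha$ are scalars. With delay only slowly oscillating solutions are counted, as in \cite{Si22}.}
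\label{tb}
\end{table}

When $n=2$ our hypotheses reduce to those of \cite{Si22}, apart from smoothness, and we recover its conclusions about the limit cycle. We need one derivative fewer for HLBs 15--19, while for HLB 10 we assume the system is $C^\infty$. When $n\ge3$ the side of the bifurcation on which the cycle lies no longer decides its stability.

Much of the work since \cite{Si22} concerns more degenerate singularities in the plane. HLB 7 was generalised in this way in \cite{NoSi25,ArNo25}, and HLBs 17 and 18 in \cite{NoSa26}. The planar hysteretic results go back to Makarenkov \cite{Ma17,Ma17b}. The closest work in higher dimensions concerns the Teixeira singularity. For $n=3$ the crossing cycle of HLB 7 and its stability were found by Colombo and Jeffrey \cite{CoJe11} and by Cristiano, Pagano, Freire and Ponce \cite{CrPa18}; see \cite{CeCr25} for a codimension-two unfolding and \cite{CoJe13} for the leading-order dynamics of two-folds in $\R^n$. Our theorem for HLB 7 adds the case of general $n$ and the exclusion of all other complete crossing orbits. HLBs 15 and 16 follow readily from the classical approximation of chattering by sliding motion \cite{Fi88,Ut92}, and are included to complete the list. We know of no earlier general $n$-dimensional versions of HLBs 10, 17, 18 or 19.

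The method is averaging \cite{SaVe07}. Its use for chattering, and the energy $\frac12y^2+|x|$, are familiar in relay control; see \cite{Fr01,JoBa02} for related analyses. The difficulty is uniqueness. A blow-up sees only orbits of the expected size, and in the blown-up variables the Poincar\'e map is singular at zero amplitude. We therefore average along an arbitrary orbit, with errors measured against the size of that orbit, and use an exponential dichotomy to force it into the region that the blow-up sees. For hysteresis and delay we also need a maximum principle for the times between switches.

Sections \ref{sec:setting} and \ref{sec:avg} set up the tools. Sections \ref{sec:folds}--\ref{sec:int} state the theorems, and \S\ref{sec:disc} lists what remains open. Proofs are in the appendices.

\section{Switching rules and bounded solutions}
\label{sec:setting}

Write $w=(x,y,z)\in\R\times\R\times\R^{n-2}$ and $\Sigma=\{x=0\}$. For $J\in\{L,R\}$ let $F_J=(f_J,g_J,h_J)$ be a vector field defined near the origin, and put $\sigma_L=1$, $\sigma_R=-1$. We use three switching rules:
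\begin{align}
\dot w&=F_L(w;\mu)\ \text{ if } x<0, & \dot w&=F_R(w;\mu)\ \text{ if } x>0; \label{eq:fil}\\
\dot w&=F_L(w)\ \text{ until } x=\mu, & \dot w&=F_R(w)\ \text{ until } x=-\mu; \label{eq:hys}\\
\dot w&=F_L(w)\ \text{ if } x(t-\mu)<0, & \dot w&=F_R(w)\ \text{ if } x(t-\mu)>0. \label{eq:del}
\end{align}
Solutions of \eqref{eq:fil} are understood in the sense of Filippov \cite{Fi88}. Such a solution is \emph{crossing} if it meets $\Sigma$ only where $f_Lf_R>0$. In \eqref{eq:hys} and \eqref{eq:del} we take $\mu>0$. For \eqref{eq:del} we consider only \emph{slowly oscillating} solutions, meaning that the zeros of $x$ are more than $\mu$ apart. Some such restriction is needed for uniqueness, because a solution of period $T$ for the delay $\mu$ is also a solution for the delay $\mu+T$.

An orbit is in \emph{mode} $J$ while it follows $F_J$, and an \emph{arc} is a maximal piece in one mode. An orbit is \emph{complete} if it is defined for all $t\in\R$. Periodic orbits are non-constant. A statement holds \emph{locally} if there are $\mu_0>0$ and a neighbourhood $\cN$ of the origin, independent of $\mu$, such that it holds for the orbits contained in $\cN$ whenever $0<|\mu|<\mu_0$. The \emph{multipliers} of a cycle are those of its $(n-1)$-dimensional Poincar\'e map.

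For a matrix $M$ of size $n-1$ and a vector $b\in\R^{n-1}$ we split off the first coordinate and write
\begin{equation}
M=\begin{bmatrix}m_{11}&m_{12}\\ m_{21}&B\end{bmatrix},\quad
b=\begin{bmatrix}b_1\\ b_2\end{bmatrix},\quad
\alpha=m_{11}-m_{12}B^{-1}m_{21},\quad
\beta=b_1-m_{12}B^{-1}b_2 ,
\label{eq:ab}
\end{equation}
assuming $B$ is invertible. Then $\det M=\alpha\det B$, and if $\alpha\ne0$ the first entry of $M^{-1}b$ is $\beta/\alpha$. When $n=2$ the block $B$ is empty and every hypothesis on it is void.

A matrix $A$ is \emph{hyperbolic} if it has no eigenvalue on the imaginary axis. Its Green's function is $G_A(s)={\rm e}^{sA}\Pi^-$ for $s>0$ and $G_A(s)=-{\rm e}^{sA}\Pi^+$ for $s<0$, where $\Pi^-$ and $\Pi^+$ are the stable and unstable spectral projections. It decays exponentially, and
$\int_\R G_A(s){\rm e}^{-{\rm i}\omega s}ds=({\rm i}\omega-A)^{-1}$ for real $\omega$. The next two lemmas are standard in substance \cite{Co78,SaVe07}.

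\begin{lemma}\label{le:green}
Let $A$ be hyperbolic.
\begin{enumerate}
\item Let $v$ be bounded and piecewise $C^1$ on $\R$, with $v'=Av+e$ and $e$ bounded. Suppose $v$ has jumps $j_k$ at isolated times $s_k$, and the sum of $|j_k|$ over any unit interval is uniformly bounded. Then $v=G_A*e+\sum_kG_A(\cdot-s_k)j_k$.
\item There exist $\tau_0,C>0$ such that any bounded sequence satisfying $v_{k+1}-v_k=\tau_k(Av_k+e_k)$ for all $k\in\mathbb Z$, with $0<\inf\tau_k\le\sup\tau_k\le\tau_0$, has $\sup|v_k|\le C\sup|e_k|$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:map}
Let $P_\eps(U)=U+\eps V_\eps(U)$, where $V_\eps\to V$ in $C^1$ near $U^*$ as $\eps\to0^+$. Suppose $V(U^*)=0$ and $A={\rm D}V(U^*)$ is invertible, with eigenvalues $\lambda_j$. There is a ball about $U^*$ in which, for all small $\eps$, $P_\eps$ has exactly one fixed point. This point tends to $U^*$ and has multipliers $1+\eps\lambda_j+o(\eps)$. If $A$ is hyperbolic, the ball contains no other bi-infinite orbit of $P_\eps$.
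\end{lemma}

\section{Averaging about a two-fold}
\label{sec:avg}

Suppose $F_L$ and $F_R$ are $C^2$, have invisible folds at the origin when $\mu=0$, and point in opposite directions there. Taking the $y$-axis along $F_L$, this means that at $(w;\mu)=(0;0)$
\begin{equation}
f_J=0,\qquad h_J=0,\qquad \sigma_Jg_J>0,\qquad \gamma_J:=\frac{\partial f_J}{\partial y}>0,\qquad J\in\{L,R\}.
\label{eq:T}
\end{equation}
Put
\[
a_J=\frac{\gamma_J}{|g_J(0)|},\qquad \kappa=\frac1{a_L}+\frac1{a_R},\qquad \gamma=\gamma_L+\gamma_R .
\]

\subsection{The averaged matrix}

Dividing $F_J$ by $|g_J|$ introduces a new time $s$, denoted by primes, with $y'=\sigma_J$. Let $c_Jy$ be the term of $z'$ that is linear in $y$. Since $a_L+a_R\neq0$, there are unique vectors $\omega_1,\omega_2$ with $a_J\omega_1+\sigma_J\omega_2=c_J$ for both $J$. Replacing $z$ by $z-\omega_1x-\frac12\omega_2y^2$ removes both terms, and we assume this has been done. With $\xi=(x,z)$, mode $J$ now reads
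\begin{equation}
y'=\sigma_J,\qquad \xi'=a_Jy\,e_1+A_J\xi+q_Jy^2+d_J\mu+o(\nu),\qquad \nu=y^2+|x|+|z|+|\mu| ,
\label{eq:nf}
\end{equation}
where $e_1$ is the first basis vector of $\R^{n-1}$. For \eqref{eq:hys} and \eqref{eq:del} we have $d_J=0$ and we omit $|\mu|$ from $\nu$.

In mode $J$ define
\[
E=\frac{y^2}{2}-\frac{\sigma_Jx}{a_J},\qquad u=(E,z).
\]
Then $\xi=S_J(u-\frac12y^2e_1)$, where $S_J={\rm diag}(-\sigma_Ja_J,1,\dots,1)$, and \eqref{eq:nf} becomes
\begin{equation}
u'=M_Ju+b_J\mu+\chi_J\left(y^2-\tfrac23E\right)+o(\nu),
\label{eq:u}
\end{equation}
with
\[
\chi_J=S_J^{-1}\left(q_J-\tfrac12A_JS_Je_1\right),\qquad
M_J=S_J^{-1}A_JS_J+\tfrac23\chi_Je_1^{\sf T},\qquad b_J=S_J^{-1}d_J .
\]
We set
\begin{equation}
M=\tfrac12(M_L+M_R),\qquad b=\tfrac12(b_L+b_R),
\label{eq:M}
\end{equation}
and define $\alpha$ and $\beta$ by \eqref{eq:ab}. For $n=2$ these are one third and one half, respectively, of the coefficients $\alpha$ and $\beta$ of HLB 7 in \cite{Si22}.

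The folds of $F_J$ form a graph $y=y_J(z;\mu)$ in $\Sigma$, and by \eqref{eq:nf}
\begin{equation}
y_L-y_R=2(m_{12}z+b_1\mu)+o(|z|+|\mu|).
\label{eq:gap}
\end{equation}
The sliding region lies between the two graphs. It is attracting where $y_L<y_R$ and repelling where $y_L>y_R$. We call the folds \emph{aligned} if $y_L(\cdot;0)=y_R(\cdot;0)$, in which case $m_{12}=0$. Folds are always aligned when $n=2$. They are also aligned when $f_L=f_R$ on $\Sigma$, as in second-order sliding mode control.

\subsection{Two averaging lemmas}

The first lemma holds throughout a fixed neighbourhood of the origin. Number the arcs of an orbit, and let $X_k\ge0$ be the value of $\sigma_Jx$ at the end of arc $k$, where $J$ is its mode.

\begin{lemma}\label{le:orbit}
Assume \eqref{eq:T}. Along any crossing orbit of \eqref{eq:fil}, and any orbit of \eqref{eq:hys} or \eqref{eq:del}, there is a function $v=u+O(|y|\nu)$ with
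\[
v'=Mv+b\mu+o(\nu)
\]
on each arc. At the end of arc $k$, $u$ jumps by $\kappa X_ke_1$ and $v$ jumps by $\kappa X_ke_1+O(|y|X_k)$. The estimates are uniform over all such orbits near the origin.
\end{lemma}

For the second lemma let $\eps=|\mu|^{1/2}$, $\mu^{1/3}$, $\mu^{1/2}$ for \eqref{eq:fil}, \eqref{eq:hys}, \eqref{eq:del} respectively, and fix the sign of $\mu$. Write $U=(\cE,Z)=u/\eps^2$ and $R=\sqrt{2\cE}$. We say that a cycle with two switches has \emph{radius} $\rho=\rho(\mu)$ if, as $\mu\to0$, its extreme $y$-values are asymptotic to $\pm\rho$, its extreme $x$-values are asymptotic to $-\frac12a_L\rho^2$ and $\frac12a_R\rho^2$, its $z$-values are $O(\rho^2)$, and its period is
\[
T=\left(\frac{2}{g_L(0)}-\frac{2}{g_R(0)}\right)\rho+o(\rho).
\]

\begin{lemma}\label{le:return}
Assume \eqref{eq:T}. The return map to $\{y=0,\ x<0\}$ in mode $L$ is $P_\eps(U)=U+\eps V_\eps(U)$, where $V_\eps\to V$ in $C^1$ on compact subsets of $\{\cE>0\}$ and
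\begin{equation}
V(U)=4R\,(MU+c),\qquad
c={\rm sgn}(\mu)\,b,\quad \frac{\kappa}{2R}\,e_1,\quad \frac{\kappa\gamma}{4}\,e_1
\label{eq:V}
\end{equation}
for \eqref{eq:fil}, \eqref{eq:hys}, \eqref{eq:del} respectively. Fixed points tending to $U^*$, with $\cE^*>0$, correspond to cycles of radius $\eps\sqrt{2\cE^*}$.
\end{lemma}

\section{Slipping and fixed folds in Filippov systems}
\label{sec:folds}

\subsection{Slipping folds --- HLB 7}

At a pseudo-equilibrium $F_L$ and $F_R$ are antiparallel, so if one becomes tangent to $\Sigma$ then so does the other. Hence \eqref{eq:T} occurs with codimension one in every dimension.

\begin{theorem}[HLB 7 in $\R^n$]\label{th:7}
Let $F_L$ and $F_R$ in \eqref{eq:fil} be $C^2$ and satisfy \eqref{eq:T}. Suppose $B$ is invertible, $M$ is hyperbolic, and $\beta>0$. Then locally the following hold.
\begin{enumerate}
\item There is exactly one pseudo-equilibrium. It lies in an attracting sliding region for $\mu<0$ and a repelling one for $\mu>0$. For $\mu<0$ it is stable if all eigenvalues of $B$ have negative real part.
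\item If $\alpha\mu>0$ there is no complete crossing orbit. If $\alpha\mu<0$ there is exactly one. It is a hyperbolic limit cycle of radius $\rho=\sqrt{-2\beta\mu/\alpha}$ with multipliers $1+4\rho\lambda_j+o(\rho)$, where the $\lambda_j$ are the eigenvalues of $M$.
\item If the folds are aligned, every periodic orbit is crossing.
\end{enumerate}
\end{theorem}

For an example take
\begin{equation}
\dot x=y-\sigma_Jz,\qquad \dot y=\sigma_J+\tfrac32c_1y,\qquad \dot z=-z+\tfrac32c_2y^2+\mu .
\label{eq:ex}
\end{equation}
Here $a_J=1$ and
\[
M=\begin{bmatrix}c_1&1\\ c_2&-1\end{bmatrix},\qquad \alpha=c_1+c_2,\qquad \beta=1 .
\]
If $c_1+c_2<0$, the cycle appears for $\mu>0$, as the pseudo-equilibrium loses stability. In the plane it would have to be stable. Here it is stable if $c_1<1$ but repelling if $c_1>1$.

\subsection{Fixed folds --- HLB 10}

Now suppose the two sets of folds coincide for every $\mu$:
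\begin{equation}
f_L(0,0,z;\mu)=f_R(0,0,z;\mu)=0\quad\text{for all small $z$ and $\mu$}.
\label{eq:fixed}
\end{equation}
Then $m_{12}=0$ and $b_1=0$, and the bifurcation occurs when also $m_{11}=0$. We show in Appendix \ref{app:10} that in this case the $y$-component of the return map on $\{x=0,\ y>0\}$ has the form
\begin{equation}
y\mapsto y+y^2\left(\tfrac12\ell_1y^2+\ell_2z+\ell_3\mu+o(\nu)\right).
\label{eq:ell}
\end{equation}
These Taylor coefficients take over the role of the first row of $M$ and $b$. For this bifurcation we therefore define
\[
\alpha=\ell_1-\ell_2B^{-1}m_{21},\qquad \beta=\ell_3-\ell_2B^{-1}b_2 .
\]

\begin{theorem}[HLB 10 in $\R^n$]\label{th:10}
Let $F_L$ and $F_R$ in \eqref{eq:fil} be $C^\infty$ and satisfy \eqref{eq:T} and \eqref{eq:fixed}. Suppose $m_{11}=0$, $B$ is hyperbolic, $\alpha\ne0$ and $\beta>0$. Then locally there is no periodic orbit if $\alpha\mu>0$, and exactly one if $\alpha\mu<0$. It has radius $\rho=\sqrt{-2\beta\mu/\alpha}$. Its multipliers are $1+\alpha\rho^3+o(\rho^3)$ and $1+4\rho\lambda_j+o(\rho)$, where the $\lambda_j$ are the eigenvalues of $B$.
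\end{theorem}

\section{Hysteretic and delayed switching}
\label{sec:pert}

\subsection{Near a pseudo-equilibrium --- HLBs 15--16}

Suppose $f_L(0)>0>f_R(0)$, and let $F_{\rm slide}=(f_LF_R-f_RF_L)/(f_L-f_R)$ be the sliding vector field on $\Sigma$.

\begin{theorem}[HLBs 15 and 16 in $\R^n$]\label{th:15}
Let $F_L$ and $F_R$ be $C^1$, with $f_L(0)>0>f_R(0)$. Suppose $F_{\rm slide}(0)=0$ and $M={\rm D}F_{\rm slide}(0)$ is hyperbolic, with eigenvalues $\lambda_j$. Then locally each of \eqref{eq:hys} and \eqref{eq:del} has exactly one complete orbit. It is a limit cycle with diameter of order $\mu$, period
\[
T=\Delta(0)\left(\frac1{f_L(0)}-\frac1{f_R(0)}\right)\mu+O(\mu^2),
\]
and multipliers $1+T\lambda_j+o(T)$. Here $\Delta=2$ for \eqref{eq:hys} and $\Delta=f_L-f_R$ for \eqref{eq:del}.
\end{theorem}

\subsection{Near a two-fold --- HLBs 17--18}

We return to \eqref{eq:T} and \eqref{eq:M}, and assume $B$ is hyperbolic. The energy drives $z$, which acts back on the energy through the kernel $K(s)=m_{12}G_B(s)m_{21}$. We have $\alpha=m_{11}+\int_\R K\,ds$, and we define
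\[
\hat\alpha=m_{11}+\int_\R|K(s)|\,ds\ \ge\ \alpha .
\]
Equality holds whenever $K\ge0$. In particular $\hat\alpha=\alpha$ for aligned folds, and hence for every planar system.

\begin{theorem}[HLBs 17 and 18 in $\R^n$]\label{th:17}
Let $F_L$ and $F_R$ be $C^2$ and satisfy \eqref{eq:T}, and suppose $B$ is hyperbolic. Then locally the following hold for each of \eqref{eq:hys} and \eqref{eq:del}.
\begin{enumerate}
\item If $\alpha>0$ there is no complete orbit.
\item If $\alpha<0$ there is exactly one periodic orbit with two switches per period. It has radius $\rho$ and multipliers $1+4\rho\lambda_j+o(\rho)$, where the $\lambda_j$ are the eigenvalues of $M_*$ and
\begin{align*}
\rho&=\left(\frac{\kappa\mu}{|\alpha|}\right)^{1/3}, & M_*&=M+\frac\alpha2\,e_1e_1^{\sf T} &&\text{for \eqref{eq:hys}},\\
\rho&=\left(\frac{\kappa\gamma\mu}{2|\alpha|}\right)^{1/2}, & M_*&=M &&\text{for \eqref{eq:del}}.
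\end{align*}
\item If $\hat\alpha<0$ this cycle is the only complete orbit. It is hyperbolic, and has as many unstable multipliers as $B$ has eigenvalues with positive real part.
\end{enumerate}
\end{theorem}

To illustrate the theorem, delete $\mu$ from the $\dot z$ equation of \eqref{eq:ex} and switch according to \eqref{eq:hys}. Then $\hat\alpha=c_1+|c_2|$, so for $c_1<-|c_2|$ the only complete orbit near the origin is a stable cycle. The same family shows that $\hat\alpha$ cannot be replaced by $\alpha$ in part 3.

\begin{proposition}\label{pr:ex}
In this hysteretic system let $c_2=-2-c_1$, so that $\alpha=-2$, and fix $c_1>2$ sufficiently close to $2$. Then for a sequence of values $\mu\to0^+$ there is a periodic orbit that differs from the cycle of Theorem \ref{th:17} and lies within $O(\mu^{1/3})$ of the origin.
\end{proposition}

\section{Intersecting switching manifolds --- HLB 19}
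\label{sec:int}

Let $\Omega_1,\dots,\Omega_4\subset\R^n$ be the regions where $(x,y)$ has signs $(+,+)$, $(+,-)$, $(-,-)$, $(-,+)$, and consider
\begin{equation}
\dot w=F_j(w;\mu),\qquad w\in\Omega_j .
\label{eq:four}
\end{equation}
Assume that at $(0;0)$ the pairs $(f_j,g_j)$ have signs $(+,-)$, $(-,-)$, $(-,+)$, $(+,+)$, so that orbits spiral about $\{x=y=0\}$. The planar bifurcation arises in the Wilson--Cowan model \cite{HaEr15}; for spiralling about such an intersection in higher dimensions see \cite{Di15}.

Freeze each $F_j$ at the value $F_j(0;0)$, and let $\Gamma(\theta)$ be the solution of the frozen system with $\Gamma(0)=(0,1,0)$. The bifurcation condition is that $\Gamma$ closes after one revolution, at a time $T_0$ say. This imposes $n-1$ equations, and the base point can be moved in $n-2$ directions, so the codimension is one.

Every point off the intersection can be written uniquely as $w=r\Gamma(\theta)+(0,0,\zeta)$, with $r>0$ and $\theta\in\R/T_0\mathbb Z$. In $\Omega_j$ the vector $u=(r,\zeta)$ is a linear function $\Pi_jw$, and $\Pi_jF_j(0;0)=0$. For $\Gamma(\theta)\in\Omega_j$ define
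\[
M(\theta)u=\Pi_j\,{\rm D}_wF_j(0;0)\big(r\Gamma(\theta)+(0,0,\zeta)\big),\qquad
b(\theta)=\Pi_j\frac{\partial F_j}{\partial\mu}(0;0).
\]
Let $M$ and $b$ be the means of $M(\theta)$ and $b(\theta)$ over a period, and define $\alpha$ and $\beta$ by \eqref{eq:ab}.

\begin{theorem}[HLB 19 in $\R^n$]\label{th:19}
Let the $F_j$ in \eqref{eq:four} be $C^1$ and satisfy the above sign and closing conditions. Suppose $B$ is invertible, $M$ is hyperbolic with eigenvalues $\lambda_j$, and $\beta>0$. Then locally, among complete orbits that avoid $\{x=y=0\}$, there is none if $\alpha\mu>0$ and exactly one if $\alpha\mu<0$. It is a limit cycle on which $r=-\beta\mu/\alpha+o(\mu)$. Its period is $T=-T_0\beta\mu/\alpha+o(\mu)$ and its multipliers are $1+T\lambda_j+o(T)$.
\end{theorem}

\section{Discussion}
\label{sec:disc}

When the period tends to zero, one revolution moves the state only slightly, and the Poincar\'e map is a small step along a vector field in $n-1$ variables. This is why the seven bifurcations extend to every dimension without a centre manifold. The scalar $\alpha$ decides where the cycle exists, as it does in the plane, while its stability depends on a whole spectrum.

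The other thirteen HLBs have no such separation of time scales and are not treated here. Three questions also remain within our setting. For HLB 7 with unaligned folds we have not classified orbits with sliding segments, which can pass through the two-fold non-deterministically \cite{CoJe11}. For HLB 19 we have not considered motion along the intersection, where Filippov's convention does not select a unique vector field. Finally, $\hat\alpha<0$ is a sufficient condition for uniqueness in HLBs 17 and 18, and we do not claim that it is the weakest one.

\appendix

\section{Proofs of the lemmas}
\label{app:lem}

In all of the appendices, the constants $c,C>0$ and those implied by $O(\cdot)$ are independent of $\mu$ and of the orbit. The symbol $o(\cdot)$ refers to the limit in which $\mu_0$ and the diameter of $\cN$ tend to zero, uniformly over the orbits considered.

\begin{proof}[Proof of Lemma \ref{le:green}]
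In part 1 the right-hand side is a bounded solution of the same equation with the same jumps. The difference of the two sides is a bounded solution of $v'=Av$, so it vanishes.

For part 2, interpolate the $v_k$ linearly over consecutive intervals of length $\tau_k$, and write $\|\cdot\|$ for the supremum norm. The interpolant satisfies $v'=Av+e_k+A(v_k-v)$, and $|v_k-v|\le\tau_0(|A|\|v\|+\|e\|)$. By part 1, $\|v\|\le C\|e\|+C\tau_0(\|v\|+\|e\|)$, which gives the claim for small $\tau_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:map}]
Given $\eta>0$, choose a closed ball about $U^*$ on which $|{\rm D}V_\eps-A|\le\eta$ for small $\eps$. For small $\eta$ and $\eps$, the map $U\mapsto U-A^{-1}V_\eps(U)$ is a contraction of this ball. So $V_\eps$ has a unique zero $U_\eps$ there, $U_\eps\to U^*$, and ${\rm D}P_\eps(U_\eps)=I+\eps A+o(\eps)$.

If $(U_k)$ is a bi-infinite orbit in the ball, then $v_k=U_k-U_\eps$ satisfies $v_{k+1}-v_k=\eps(Av_k+e_k)$ with $|e_k|\le\eta|v_k|$. When $A$ is hyperbolic and $\eta$ is small, Lemma \ref{le:green} gives $v_k=0$.
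\end{proof}

\begin{proof}[Proof of Lemma \ref{le:orbit}]
Write $M_J=M+\sigma_J\tilde M$ and $b_J=b+\sigma_J\tilde b$, and in mode $J$ let
\[
v=u-y(\tilde Mu+\tilde b\mu)-\frac{2xy}{3a_J}\,\chi_J .
\]
Since $u$ and $u'$ are $O(\nu)$, we have $v=u+O(|y|\nu)$ and
\begin{align*}
\big(y(\tilde Mu+\tilde b\mu)\big)'&=\sigma_J(\tilde Mu+\tilde b\mu)+O(|y|\nu),\\
\left(\frac{2xy}{3a_J}\right)'&=\frac23\left(y^2+\frac{\sigma_Jx}{a_J}\right)+O(|y|\nu)=y^2-\frac23E+O(|y|\nu).
\end{align*}
Subtracting from \eqref{eq:u} gives the equation for $v$. At a switch $x$, $y$ and $z$ are continuous, while $E$ changes from $\frac12y^2-X_k/a_J$ to $\frac12y^2+X_k/a_{J'}$, where $J'$ is the new mode. So $E$ jumps by $\kappa X_k$. The two correction terms in $v$ jump by $O(|y|X_k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:return}]
Put $y=\eps Y$. The remainder in \eqref{eq:nf} is a $C^2$ function whose value, gradient and second $y$-derivative vanish at the origin. After scaling and division by $\eps^2$ it therefore tends to zero in $C^1$ on compact sets of $(U,Y)$. Thus in mode $J$
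\begin{equation}
\frac{dU}{dY}=\eps\sigma_J\left(M_JU+{\rm sgn}(\mu)b_J+\chi_J\left(Y^2-\tfrac23\cE\right)+o(1)\right),
\label{eq:dU}
\end{equation}
where $b_J=0$ for \eqref{eq:hys} and \eqref{eq:del}. In this proof all error terms are meant in the $C^1$ sense.

We have $\sigma_Jx/\eps^2=a_J(\frac12Y^2-\cE)$. For \eqref{eq:fil} an arc ends when this quantity equals $0$, and for \eqref{eq:hys} when it equals $\eps$. For \eqref{eq:del} the arc ends a time $\eps^2$ after it vanishes. During that time $Y$ changes by $O(\eps)$ and $\dot x=\eps\gamma_JY+o(\eps)$, so at the switch it equals $\eps\gamma_JR+o(\eps)$. In every case the implicit function theorem shows that the switches occur at $Y=\pm R+o(1)$. The two jumps of $\cE$ add up to $0$, $2\kappa\eps$ and $\kappa\gamma R\eps+o(\eps)$ respectively.

During one revolution $U$ changes by $O(\eps)$, and each mode traverses $[-R,R]$ once, up to $o(1)$. The integral of $Y^2-\frac23\cE=Y^2-\frac13R^2$ over this interval is zero. Integrating \eqref{eq:dU} and adding the jumps gives \eqref{eq:V}. The last statement follows from the formula for $x$ and from $dt=ds/|g_J|$.
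\end{proof}

\section{Proof for slipping folds (HLB 7)}

\emph{Part 2.} Take a complete crossing orbit in $\cN$ and let $N=\sup\nu$ along it. Since $y'=\pm1$, the orbit switches infinitely often in both directions of time. All $X_k$ vanish, so $v$ is continuous, and Lemmas \ref{le:orbit} and \ref{le:green} give $u=-M^{-1}b\mu+o(N)$. On a crossing orbit $E=\frac12y^2+|x|/a_J$, so $\nu\le C(|u|+|\mu|)$. Hence $N=O(\mu)$ and, uniformly along the orbit,
\[
u=-M^{-1}b\mu+o(\mu),\qquad E=-\frac{\beta\mu}{\alpha}+o(\mu).
\]
If $\alpha\mu>0$ this contradicts $E\ge0$.

Let $\alpha\mu<0$. Then $U^*=-{\rm sgn}(\mu)M^{-1}b$ is a zero of \eqref{eq:V} with $\cE^*>0$, and ${\rm D}V(U^*)=4R^*M$, where $R^*=\sqrt{2\cE^*}$. Lemmas \ref{le:map} and \ref{le:return} give a cycle with the stated radius and multipliers. It is crossing because $f_J=\gamma_Jy+O(\mu)$ at its switches. Any complete crossing orbit has $U=U^*+o(1)$, and so yields a bi-infinite orbit of $P_\eps$ in the ball of Lemma \ref{le:map}. It is therefore this cycle.

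\emph{Part 1.} On $\Sigma$ write the right-hand sides of \eqref{eq:nf} as $x'=\varphi+\sigma_J\psi$ and $z'=H+\sigma_J\tilde H$. Up to a change of time, sliding motion obeys
\begin{equation}
y'=\lambda,\qquad z'=H+\lambda\tilde H,\qquad \varphi+\lambda\psi=0,\qquad |\lambda|\le1 .
\label{eq:slide}
\end{equation}
Pseudo-equilibria are the solutions of $\varphi=0$, $H=0$. At the origin $\varphi_y=\frac12(a_L+a_R)>0$, $H_y=0$, $H_z=B$ and $\tilde H=0$. By the implicit function theorem there is a unique solution $(y^*,z^*)$, and $z^*=-B^{-1}b_2\mu+o(\mu)$. By \eqref{eq:gap}, $y_L-y_R=2\beta\mu+o(\mu)$ at $z^*$, which identifies the type of sliding region.

For $\mu<0$, $\psi$ is positive and $O(\mu)$ at the pseudo-equilibrium. Linearise \eqref{eq:slide} there, in the variables $\delta\varphi$ and $\zeta=\delta z-\tilde H\delta y$:
\[
\delta\varphi'=-\frac{\varphi_y+o(1)}{\psi}\,\delta\varphi+O(|\zeta|+|\delta\varphi|),\qquad
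\zeta'=B\zeta+o(|\zeta|+|\delta\varphi|).
\]
As $\mu\to0^-$ one eigenvalue tends to $-\infty$ and the others tend to those of $B$. This gives the stability statement.

\emph{Part 3.} For aligned folds $m_{12}=0$, so $B$ is hyperbolic, and $y_L-y_R=(2\beta+o(1))\mu$ uniformly in $z$. The closed strip between the folds is therefore entirely attracting or entirely repelling, and on it $c|\mu|\le|\psi|\le C|\mu|$. Both folds are invisible, so no solution leaves the strip in forward time (attracting case) or in backward time (repelling case). A periodic orbit that is not crossing thus lies in the strip and solves \eqref{eq:slide}.

At a point of this orbit where $|\varphi|$ is largest,
$0=\varphi'=\lambda(\varphi_y+\varphi_z\tilde H)+\varphi_zH$, so $|\lambda|\le C|H|$ there. Consequently $\sup|\varphi|\le C|\mu|\sup|H|$. Using $(\varphi,z)$ as coordinates on $\Sigma$, we have $H=B(z-z^*)+o(|z-z^*|+|\varphi|)$. With $D=\sup|z-z^*|$ we obtain $\sup|\varphi|\le C|\mu|D$, hence $\sup|\lambda|\le CD$, and hence $z'=B(z-z^*)+o(D)$. Lemma \ref{le:green} gives $D=0$, and then $\varphi\equiv0$. So the orbit is the pseudo-equilibrium, a contradiction. \qed

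\section{Proof for fixed folds (HLB 10)}
\label{app:10}

\emph{Step 1: the return map.} Along the orbit of $F_J$ through $(0,y,z)$, regard $x$ as a function of the current $y$-value $\bar y$. It equals $(\bar y-y)Q$, where $Q$ is smooth in $(\bar y,y,z;\mu)$ and $Q_{\bar y}=Q_y=\frac12\sigma_Ja_J$ at the origin. Solving $Q=0$ gives the other intersection of the orbit with $\Sigma$, and defines a smooth involution $P_J$ of $\Sigma$. By \eqref{eq:fixed} it fixes $\{y=0\}$ pointwise. The $y$-derivative of its first component at $y=0$ therefore has square $1$, and so equals $-1$. Hence $P_J(y,z)=(-y+O(y^2),z+O(y))$, and
\[
P=P_L\circ P_R:\ (y,z)\mapsto(y+y^2V_1,\ z+yV_2)
\]
with $V_1$ and $V_2$ smooth. Each of the two arcs has length $2y+O(y^2)$. Integrating \eqref{eq:u} over them gives
\[
V_2=4\left(\tfrac12m_{21}y^2+Bz+b_2\mu\right)+o(\nu),\qquad V_1(0,0;0)=2m_{11}=0 .
\]

When $z=0$ and $\mu=0$, \eqref{eq:nf} gives $P_J=(-y+s_Jy^2+t_Jy^3+O(y^4),\,O(y^3))$. A change of $O(y^3)$ in $z$ alters the first component of $P_J$ by only $O(y^5)$. So $P_J\circ P_J={\rm id}$ forces $t_J=-s_J^2$, and then $V_1=(s_L-s_R)+(s_L-s_R)^2y+O(y^2)$. Since $V_1(0,0;0)=0$, the first two terms vanish. This proves \eqref{eq:ell}.

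Replace $z$ by $\zeta=z+B^{-1}(\frac12m_{21}y^2+b_2\mu)$. The map keeps its form, now with
\[
V_1=\tfrac12\alpha y^2+\beta\mu+\ell_2\zeta+R_1,\qquad V_2=4B\zeta+R_2 .
\]
The $R_i$ are smooth and $o(y^2+|\zeta|+|\mu|)$. Thus $\partial_yR_i=O(y^2+|\zeta|+|\mu|)$ and $\partial_\zeta R_i=O(|y|+|\zeta|+|\mu|)$.

\emph{Step 2: reduction to $P$.} A Filippov solution within $\{x=y=0\}$ has $y'=0$, so it weights the two modes of \eqref{eq:nf} equally. It therefore solves a smooth equation for $z$ with Jacobian $B+o(1)$ and a unique local equilibrium. By Lemma \ref{le:green} this equation has no local periodic orbit. Any other orbit makes revolutions of duration at least $cy_k$, with $y_{k+1}\ge y_k-Cy_k^2$. Then $\sum y_k=\infty$, so the orbit never reaches $\{x=y=0\}$. Periodic orbits thus correspond to periodic sequences $(y_k,\zeta_k)$ of $P$ with $y_k>0$. We shall use the following observation twice: if $y_k$ is a largest or smallest term, then $V_1$ cannot have the same strict sign at the indices $k-1$ and $k$.

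\emph{Step 3: $\alpha\mu>0$.} Let $y_k$ be the largest term. Lemma \ref{le:green}, with $A=4B$ and $\tau_j=y_j$, gives $\sup_j|\zeta_j|=o(y_k^2+|\mu|)$. Also $y_{k-1}=(1+o(1))y_k$. So $V_1$ has the sign of $\alpha$ at both $k-1$ and $k$, which is impossible.

\emph{Step 4: $\alpha\mu<0$.} Substitute $y=\rho Y$, $\zeta=\rho^2Z$ and $\beta\mu=-\frac12\alpha\rho^2$ in $V_1=0$, $V_2=0$, and divide by $\rho^2$. The implicit function theorem at $(Y,Z)=(1,0)$ gives a fixed point with $y^*=\rho+O(\rho^2)$ and $\zeta^*=O(\rho^3)$. It corresponds to a cycle of radius $\rho$. At this point
\[
\frac{{\rm D}P-I}{y^*}=\begin{bmatrix}\alpha\rho^2+O(\rho^3)&O(\rho)\\ O(\rho^2)&4B+O(\rho)\end{bmatrix},
\]
which has eigenvalues $\alpha\rho^2+O(\rho^3)$ and $4\lambda_j+o(1)$.

For uniqueness put $\eta=\frac12(y^2-y^{*2})$ and $\omega=\zeta-\zeta^*$. Because $|\zeta^*|+|\mu|=O(y^{*2})$, for every small $y>0$ we have
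\[
|R_i(y,\zeta^*)-R_i(y^*,\zeta^*)|\le C(y+y^*)^2|y-y^*|=o(|\eta|).
\]
Therefore $V_1=\alpha\eta+\ell_2\omega+o(|\eta|+|\omega|)$ and $V_2=4B\omega+o(|\eta|+|\omega|)$. On a periodic sequence let $D=|\eta_k|$ be the largest of the $|\eta_j|$. Lemma \ref{le:green} gives $\sup|\omega_j|=o(D)$. So $V_1=O(D)$ along the sequence, and $\eta_{k-1}=\eta_k+o(D)$. If $D>0$, then $V_1$ has the sign of $\alpha\eta_k$ at both $k-1$ and $k$, which is impossible. Hence $D=0$ and the sequence is the fixed point. \qed

\section{Proofs for hysteresis and time delay}

\subsection{Proof of Theorem \ref{th:15} (HLBs 15--16)}

Use as a section the points at which an orbit in mode $L$ passes through $\Sigma$. Given such a point $w_0$, put $w=w_0+\mu W$ and $t=\mu\tau$. Then $dW/d\tau=F_J(w_0+\mu W)$. Switches occur when the first component of $W$ reaches $\pm1$, or one unit of $\tau$ after it vanishes. This problem is $C^1$ in $(w_0,\mu)$, including at $\mu=0$, and all of these events are transversal. The return map is therefore $w_0\mapsto w_0+\mu V_\mu(w_0)$, where $V_\mu$ and the scaled return time are $C^1$ in $(w_0,\mu)$.

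At $\mu=0$ the scaled time spent in mode $J$ is $\tau_J=\Delta/|f_J|$, so
\[
V_0=\tau_LF_L+\tau_RF_R=(\tau_L+\tau_R)F_{\rm slide}.
\]
Lemma \ref{le:map} applies with $\eps=\mu$, and by the implicit function theorem the fixed point is $O(\mu)$. This gives the cycle, its size, its period and its multipliers. Since $|\dot x|\ge c$, a complete orbit in $\cN$ switches infinitely often in both directions of time. It therefore gives a bi-infinite orbit of the return map, which for small $\cN$ must be the fixed point. \qed

\subsection{Proof of Theorem \ref{th:17} (HLBs 17--18)}

Since $y'=\pm1$, the arcs of a complete orbit in $\cN$ are indexed by $k\in\mathbb Z$. A subscript $k$ on $\sigma$, $a$, $\gamma$ or $g$ refers to the mode of arc $k$. Let $2\rho_k=o(1)$ be the length of this arc in the time $s$. On it $\sigma_kx$ goes from $-X_{k-1}$ to $X_k$, and $(\sigma_kx)''=a_k+o(1)$. By convexity $\sigma_kx\le X_k$, so
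\begin{equation}
\frac{y^2}{2}+\frac{|x|}{a_k}\le E+\frac{2X_k}{a_k}\qquad\text{on arc }k .
\label{eq:Elow}
\end{equation}

For hysteresis $X_k=\mu$. For delay, $x$ has exactly one zero on the arc, at an $s$-time $\delta_k=(1+o(1))|g_k(0)|\mu$ before its end. The second divided difference of $\sigma_kx$ at the start, the zero and the end of the arc is
\[
\frac{X_k}{2\rho_k\delta_k}-\frac{X_{k-1}}{2\rho_k(2\rho_k-\delta_k)}=\frac{a_k}{2}+o(1).
\]
Hence for delay
\begin{equation}
\rho_k\ge c\mu,\qquad X_k\ge(1-o(1))\,\gamma_k\mu\rho_k .
\label{eq:Xlow}
\end{equation}
In both cases the jumps $\kappa X_k$ of $E$ are positive, while $E$ and $E'$ are $O(\nu)$. So the sum of the $X_k$ over any unit interval of $s$ is at most $C\sup\nu$. We may therefore apply Lemma \ref{le:green}, with $A=B$, to the $z$-components of the function $v$ of Lemma \ref{le:orbit}.

\medskip
\emph{Step 1: $\alpha>0$.} Suppose there is a complete orbit. Let integrals and sums run over $0\le s\le S$, and put
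\[
I=\int\nu\,ds+\sum X_k,\qquad I_0=\int(y^2+|x|)\,ds .
\]
In this step $O(1)$ denotes a term that may depend on the orbit but is bounded as $S\to\infty$. Integrating the equation for $v$ gives $M\int u\,ds+\kappa\sum X_k\,e_1=o(I)+O(1)$. Eliminating $\int z\,ds$, we get
\[
\alpha\int E\,ds+\kappa\sum X_k=o(I)+O(1).
\]
By \eqref{eq:Elow}, $\int E\,ds\ge cI_0-o(I)-O(1)$. Since $\alpha>0$, it follows that $I_0+\sum X_k=o(I)+O(1)$. Integrating the representation in Lemma \ref{le:green}, and using the exponential decay of $G_B$, gives $\int|z|\,ds\le CI_0+o(I)+O(1)$. Altogether $I=o(I)+O(1)$, so $I$ stays bounded as $S\to\infty$. But the $X_k$ are bounded below, by $\mu$ or by $c\mu^2$. This contradiction proves part 1.

\medskip
\emph{Step 2: the cycle.} From now on $\alpha<0$. Let $\Theta(r)=\kappa\mu/(2r)$ for hysteresis and $\Theta(r)=\kappa\gamma\mu/4$ for delay. The vector field \eqref{eq:V} has exactly one zero $U^*$ with $\cE^*>0$. Writing $\eps^2U^*=(E^*,z^*)$, it is given by
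\begin{equation}
E^*=\tfrac12\rho^2,\qquad z^*=-B^{-1}m_{21}E^*,\qquad m_{11}E^*+m_{12}z^*+\Theta(\rho)=0 ,
\label{eq:star}
\end{equation}
with $\rho$ as in the theorem. Also ${\rm D}V(U^*)=4R^*M_*$ with $M_*=M+\lambda e_1e_1^{\sf T}$, where $\lambda=\alpha/2$ for hysteresis and $\lambda=0$ for delay. As $\det M_*=(\alpha+\lambda)\det B\ne0$, Lemmas \ref{le:map} and \ref{le:return} give the cycle and its multipliers.

Suppose $\hat\alpha<0$, and replace $m_{12}$ in $M_*$ by $t\,m_{12}$, where $0\le t\le1$. For real $\omega$ the characteristic polynomial at ${\rm i}\omega$ becomes
\[
\det({\rm i}\omega-B)\left({\rm i}\omega-m_{11}-\lambda-t\int_\R K(s){\rm e}^{-{\rm i}\omega s}ds\right).
\]
The second factor has real part at least $-\hat\alpha>0$. So $M_*$ is hyperbolic and has as many unstable eigenvalues as the matrix with $t=0$, whose spectrum consists of $m_{11}+\lambda<0$ and the spectrum of $B$.

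It remains to prove uniqueness in parts 2 and 3.

\medskip
\emph{Step 3: an identity for the arc lengths.} Take any complete orbit and put $N=\eps^2+\sup\nu$. Then $\rho_k=O(N^{1/2})$. Also $X_k=O(N^{3/2})$, since $X_k=\eps^3$ for hysteresis and $X_k\le\eps^2\sup|\dot x|$ for delay. So $u$ changes by $O(N^{3/2})$ across any arc or switch. Let $\eta_k$ be the mean of $y$ on arc $k$, and let
\[
p_k=\frac{X_{k-1}+X_k}{2a_k\rho_k}>0 .
\]
Since $E'=\sigma_ky-\sigma_kx'/a_k$, the mean of $E'$ on arc $k$ is $\sigma_k\eta_k-p_k$. By \eqref{eq:u} this is $O(N)$. Arcs $k-1$ and $k$ share an endpoint and run in opposite $y$-directions, so $\sigma_{k-1}\eta_{k-1}+\sigma_k\eta_k=\rho_k-\rho_{k-1}$. Hence
\[
\rho_k-\rho_{k-1}=p_{k-1}+p_k+O(N).
\]
In particular $p_k\le\rho_k+CN$. As $p_k\rho_k=O(N^{3/2})$, we get $p_k^2\le CN^{3/2}+CNp_k$, and therefore
\begin{equation}
p_k,\quad \eta_k,\quad \rho_k-\rho_{k-1}\ =\ O(N^{3/4}).
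\label{eq:small}
\end{equation}
Evaluating $E$ at the end of arc $k$ now shows that $E=\frac12\rho_k^2+o(N)$ on the whole arc. The mean of $y^2$ on the arc is $\eta_k^2+\frac13\rho_k^2$, so the mean of $y^2-\frac23E$ is $o(N)$. We use \eqref{eq:u} again for the two means of $E'$, and obtain
\begin{equation}
\tfrac12(\rho_k-\rho_{k-1})=m_{11}E_k+m_{12}z_k+\Theta_k+o(N),\qquad \Theta_k=\tfrac12(p_{k-1}+p_k),
\label{eq:bal}
\end{equation}
where $(E_k,z_k)$ is the value of $u$ at the midpoint of arc $k$.

\medskip
\emph{Step 4: long and short arcs.} We claim the following.
\begin{itemize}
\item[(a)] If $\rho_k\ge\rho$ and $\rho_k\ge c\sqrt N$, then $\Theta_k\le\Theta(\rho)+o(N)$.
\item[(b)] If $N=O(\eps^2)$, $\rho_k\le\rho$ and $\rho_k\le\inf_j\rho_j+N^2$, then $\Theta_k\ge\Theta(\rho)-o(N)$.
\end{itemize}
Note that $\Theta(\rho)=O(N)$. For hysteresis $p_j=\mu/(a_j\rho_j)$. By \eqref{eq:small}, $\rho_{k-1}\ge(1-o(1))\rho$ in case (a) and $\rho_{k-1}\le(1+o(1))\rho$ in case (b). Both claims follow.

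For delay, consider (a). If $j\in\{k-2,k-1,k\}$, then \eqref{eq:small} gives $\rho_j=(1+o(1))\rho_k$, and $\sigma_j\dot x=(1+o(1))\gamma_j\rho_k$ during the last $\mu$ units of time on arc $j$. So $X_j=(1+o(1))\gamma_j\mu\rho_k$, and $\Theta_k=(1+o(1))\kappa\gamma\mu/4$.

Now consider (b). Here $N^2=O(\mu^2)$ and $\rho_j\ge c\mu$, so $\rho_k\le(1+o(1))\rho_{k-1}$. By \eqref{eq:Xlow},
\begin{equation}
X_{k-1}+X_k\ge(1-o(1))\gamma\mu\rho_k .
\label{eq:b1}
\end{equation}
Arcs $k-2$ and $k$ have the same mode. Compare the points that lie a time $t\in[0,\mu]$ before their ends. The value of $\sigma_ky$ at the first exceeds that at the second by $2(\rho_{k-1}-\rho_k)+o(\mu)$. The values of $\xi$ differ by $o(\rho_{k-1})$, because $\xi'=o(1)$ and the points are an $s$-time $O(\rho_{k-1})$ apart. By the mean value theorem the values of $\sigma_k\dot x$ differ by $2\gamma_k(\rho_{k-1}-\rho_k)+o(\rho_{k-1})$. Integrating over $t$ and using \eqref{eq:Xlow},
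\[
X_{k-2}=X_k+2\gamma_k\mu(\rho_{k-1}-\rho_k)+o(\mu\rho_{k-1})\ \ge\ (1-o(1))\gamma_k\mu\rho_{k-1}.
\]
Together with \eqref{eq:Xlow} for arc $k-1$, this gives
\begin{equation}
X_{k-2}+X_{k-1}\ge(1-o(1))\gamma\mu\rho_{k-1}.
\label{eq:b2}
\end{equation}
By \eqref{eq:b1} and \eqref{eq:b2}, $p_j\ge(1-o(1))\gamma\mu/(2a_j)$ for $j=k-1$ and $j=k$. This proves (b).

\medskip
\emph{Step 5: the maximum principle.} Assume either that $\hat\alpha<0$, and set $\bar\alpha=\hat\alpha$, or that the orbit is periodic with two switches, and set $\bar\alpha=\alpha$. Let $D=\sup|E-E^*|$. Lemmas \ref{le:orbit} and \ref{le:green} give
\begin{equation}
z-z^*=G_B*\big(m_{21}(E-E^*)\big)+o(N).
\label{eq:z}
\end{equation}
With \eqref{eq:Elow} this shows that $N=O(D+\eps^2)$. It also gives $|m_{12}(z-z^*)|\le D\int|K|\,ds+o(N)$. On a periodic orbit with two switches $E$ is constant up to $o(N)$, so there we have the sharper statement $m_{12}(z-z^*)=(\alpha-m_{11})(E-E^*)+o(N)$. In either case, if $E_k-E^*=\pm D+o(N)$, then subtracting \eqref{eq:star} from \eqref{eq:bal} yields
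\begin{equation}
\pm\tfrac12(\rho_k-\rho_{k-1})\le\bar\alpha D\pm\big(\Theta_k-\Theta(\rho)\big)+o(N).
\label{eq:max}
\end{equation}

We claim that $D=o(\eps^2)$. If not, there is a sequence of such orbits, shrinking to the origin as $\mu\to0$, with $D\ge c\eps^2$. Along it $N=O(D)$. There are two cases.

If $\sup E=E^*+D$, choose $k$ with $\rho_k\ge\sup_j\rho_j-N^2$. Then $E_k-E^*=D+o(N)$ and (a) applies. With the upper signs, \eqref{eq:max} gives $-\frac12N^2\le\bar\alpha D+o(N)$.

If $\inf E=E^*-D$, then $D\le E^*+o(N)$ by \eqref{eq:Elow}, so $N=O(\eps^2)$. Choose $k$ with $\rho_k\le\inf_j\rho_j+N^2$. Then $E_k-E^*=-D+o(N)$ and (b) applies. With the lower signs, \eqref{eq:max} again gives $-\frac12N^2\le\bar\alpha D+o(N)$.

Since $\bar\alpha<0$ and $N=O(D)$, both cases are impossible, and the claim follows.

By \eqref{eq:z} we now have $N=O(\eps^2)$ and $U=U^*+o(1)$ along the whole orbit. By \eqref{eq:small} each arc in mode $L$ passes through $y=0$, where $x=-a_LE<0$. These points form a bi-infinite orbit of $P_\eps$ in the ball of Lemma \ref{le:map}. In part 2 this orbit is a fixed point, and in part 3 the matrix $M_*$ is hyperbolic. In both cases Lemma \ref{le:map} identifies it with the cycle of Step 2. \qed

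\subsection{Proof of Proposition \ref{pr:ex}}

Here $\kappa=2$. Up to the positive factor $4R$, the vector field \eqref{eq:V} is
\[
\cE'=c_1\cE+Z+(2\cE)^{-1/2},\qquad Z'=c_2\cE-Z .
\]
Eliminating $Z$ gives the Li\'enard equation $\cE''+\varphi(\cE)\cE'+\psi(\cE)=0$, where
\[
\varphi=1-c_1+(2\cE)^{-3/2},\qquad \psi=2\cE-(2\cE)^{-1/2}.
\]
At the equilibrium $\cE=\frac12$ we have $\varphi=2-c_1$, $\varphi_\cE=-3$, $\varphi_{\cE\cE}=15$, $\psi_\cE=3$ and $\psi_{\cE\cE}=-3$. A Hopf bifurcation therefore occurs at $c_1=2$. Its first Lyapunov coefficient has the sign of $\varphi_\cE\psi_{\cE\cE}-\varphi_{\cE\cE}\psi_\cE=-36$. By the Hopf bifurcation theorem \cite{Ku04}, for $c_1$ slightly above $2$ the flow $\Phi_\tau$ of $V$ has a hyperbolic limit cycle in $\{\cE>0\}$.

Let $\tau_*$ be its period, and let $U$ range over a short transversal through one of its points $U_0$. By hyperbolicity, $(U,\tau)\mapsto\Phi_\tau(U)-U$ has a non-degenerate zero at $(U_0,\tau_*)$. By Lemma \ref{le:return} and the discrete Gronwall inequality, the $j$-th iterate of $P_{\tau/j}$ converges to $\Phi_\tau$ as $j\to\infty$, uniformly for $(U,\tau)$ near $(U_0,\tau_*)$. This iterate is continuous in $(U,\tau)$. By Brouwer degree, for each large $j$ there is a pair $(U,\tau)$ near $(U_0,\tau_*)$ with $P_{\tau/j}^{\,j}(U)=U$. This gives a periodic orbit for $\mu=(\tau/j)^3$. It differs from the cycle of Theorem \ref{th:17} because $U_0\ne U^*$. \qed

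\section{Proof for intersecting switching manifolds (HLB 19)}

Let $\theta_j$ be the time at which $\Gamma$ enters $\Omega_j$. In $\Omega_j$,
\[
w=r\,\Gamma(\theta_j)+r(\theta-\theta_j)F_j(0;0)+(0,0,\zeta),
\]
so $r$, $r(\theta-\theta_j)$ and $\zeta$ are linear coordinates there. With $\nu=|u|+|\mu|$ we obtain
\begin{equation}
\dot u=M(\theta)u+b(\theta)\mu+o(\nu),\qquad r\dot\theta=1+O(\nu).
\label{eq:polar}
\end{equation}
Along a complete orbit that avoids the intersection, define
\[
v=u-r\left(\int_0^\theta(M(\vartheta)-M)\,d\vartheta\right)u-r\mu\int_0^\theta(b(\vartheta)-b)\,d\vartheta .
\]
Both integrals are periodic in $\theta$, so $v$ is continuous and $v=u+O(\nu^2)$. By \eqref{eq:polar}, $\dot v=Mv+b\mu+o(\nu)$. Lemma \ref{le:green} gives $u=-M^{-1}b\mu+o(\sup\nu)$, and hence $u=-M^{-1}b\mu+o(\mu)$ uniformly along the orbit. In particular $r=-\beta\mu/\alpha+o(\mu)$, which is impossible if $\alpha\mu>0$.

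If $\alpha\mu<0$, put $\eps=|\mu|$ and $u=\eps U$, and let $R$ be the first entry of $U$. Because the $F_j$ are $C^1$, in each region \eqref{eq:polar} gives
\[
\frac{dU}{d\theta}=\eps R\big(M(\theta)U+{\rm sgn}(\mu)b(\theta)+o(1)\big),
\]
with the error tending to zero in $C^1$ on compact subsets of $\{R>0\}$. The return map to $\theta=0$ thus has the form in Lemma \ref{le:map}, with $V=T_0R\,(MU+{\rm sgn}(\mu)b)$ and $U^*=-{\rm sgn}(\mu)M^{-1}b$. The lemma gives the cycle and its multipliers, and the period follows from $dt=(1+o(1))\,r\,d\theta$. Every complete orbit avoiding the intersection has $U=U^*+o(1)$ and winds infinitely often in both directions of time, so it is this cycle. \qed

\end{document}
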